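\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}

\title{A short proof of Nuida's theorem on centralizers\\
of parabolic subgroups in Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Nuida described the centralizer of a parabolic subgroup $W_I$ of a Coxeter group $W$ in terms of the center of $W_I$, a reflection subgroup with an explicit Coxeter graph, and the fundamental group of a $2$-cell complex.
We give a short proof of this description, with no finiteness assumption on $W$ or $I$, from textbook facts on root systems.
The expected answer is written down as an abstract group, and one induction on length verifies it.
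Neither the Brink--Howlett presentation nor the general theory of reflection subgroups is used.
\end{abstract}

\section{Introduction}

\subsection{Background and summary}

Let $(W,S)$ be a Coxeter system and $W_I$ the subgroup generated by a subset $I\subseteq S$.
Both $S$ and $I$ may be infinite.
Nuida \cite{Nui} proved that
\[
Z_W(W_I)=Z(W_I)\times(W^{\perp I}\rtimes B_I),
\]
where $W^{\perp I}$ is generated by the reflections whose roots are orthogonal to the simple roots of $W_I$.
The substance of the theorem is the description of the last two factors.
The finite parabolic subgroups of $W$ determine a graph $\mathcal C$ and a family of finite subgraphs, each of which is a cycle or a segment with a loop at both ends.
Removing the loops of $\mathcal C$ and filling in these cycles gives a complex $\mathcal Y$, and $B_I$ is an explicit extension of $\pi_1(\mathcal Y)$ by an elementary abelian $2$-group.
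The loops give the canonical generators of $W^{\perp I}$.
The segments tell which of these generators coincide, and give the orders of their products.

We prove all of this, together with the action of $B_I$ on $W^{\perp I}$, in Theorems \ref{thm:C} and \ref{thm:Z}.
The main point is to determine the group $C_I$ of elements fixing every simple root of $W_I$.
We form an abstract semidirect product $G=H\rtimes\pi_1(\mathcal Y)$, in which $H$ has the presentation predicted for $W^{\perp I}$, and we label the edges of $\mathcal C$ by elements of $G$.
A path in $\mathcal C$ then has a label in $G$ and a value in $W$.
Inside one of the cycles or segments, the value of a path with given endpoints determines its label, because a group generated by two involutions is dihedral.
An induction on length extends this to all paths, and shows that $G\cong C_I$.
The semidirect decomposition, the fundamental group and the Coxeter graph of $W^{\perp I}$ all come from this one isomorphism.

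\subsection{Related works}

Normalizers of parabolic subgroups were described by Howlett \cite{How} for finite $W$, and by Brink and Howlett \cite{BH} in general, through a presentation of a groupoid.
The proof in \cite{Nui} starts from that presentation and lifts it to a covering groupoid.
It then matches the relations with tours in $\mathcal C$, proves an exchange condition and a word property for the covering groupoid, and transfers the word property to $W^{\perp I}$ by a rewriting argument.
It also relies on the theory of reflection subgroups \cite{Deo2,Dye} and on Deodhar's decomposition of involutions \cite{Deo1}.
None of these steps is needed here.
In particular, we never determine the braid relations of a groupoid, and the fact that $W^{\perp I}$ is a Coxeter group is part of the conclusion.

The case $|I|=1$ goes back to Brink \cite{Bri}.
Allcock \cite{All} treats it by covering spaces and computes the Coxeter graph of the reflection part.
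Borcherds \cite{Bor} gives a geometric treatment for finite $W_I$.
More recently, Garnier, Heng, Licata and Yacobi \cite{GHLY} reproved parts of the Brink--Howlett presentation by means of Tits cone intersections, and obtained a Matsumoto theorem for the groupoid extending one of Ko \cite{Ko}.
Dyer and Gimenez \cite{DG} study root systems and weak orders for the same groupoids.
We know of no earlier proof of the whole centralizer theorem other than that of \cite{Nui}.

Several of our ingredients are borrowed, although we prove them again.
The graph, the complex and the statements of the theorems are Nuida's.
The elements attached to the edges, and Lemmas \ref{lem:finite} and \ref{lem:sign}, come from \cite{How,Deo1,BH}, and Lemma \ref{lem:loop} is \cite[Lemma 4.1]{Nui}.
The induction is the classical one of Matsumoto and Tits, which is also used in \cite[Proposition 4.4]{Nui}.
The separation of loops from other generators appears in \cite{BH}, and Nuida notes before his Theorem 4.13 that the presentation of $W^{\perp I}$ can be deduced directly from that of the groupoid.
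The passage from $C_I$ to the full centralizer was already short in \cite{Nui}, and we follow it.
Our contribution is to run the induction directly in $G$, which makes the intermediate theory unnecessary.

\subsection{Organization of this paper}

Section \ref{sec:prelim} lists the facts we quote.
Section \ref{sec:graph} constructs $\mathcal C$ and $\mathcal Y$, and Section \ref{sec:C} determines $C_I$.
Section \ref{sec:Z} deduces the structure of the centralizer, and also that of the normalizer.
Section \ref{sec:ex} gives two examples.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Graphs}

Each edge $e$ of a graph is oriented and has a reverse $\bar e$.
A \emph{loop} is an edge whose two endpoints agree; every loop below will be its own reverse.
Paths are written from left to right, and $\bar q$ is the reverse of a path $q$.
(In \cite{Nui} the same words are read from right to left.)

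\subsection{Coxeter groups}

Let $V$ be the geometric representation of $W$, with its invariant form and its basis $\Pi=\{\alpha_s\mid s\in S\}$.
Let $\Phi=\Phi^+\sqcup\Phi^-$ be the root system, and $s_\gamma$ the reflection along $\gamma\in\Phi$.
For $J\subseteq S$, put $\Pi_J=\{\alpha_s\mid s\in J\}$, $V_J=\operatorname{span}\Pi_J$ and $\Phi_J=\Phi\cap V_J$, and let $\Phi^{\perp J}$ be the set of roots orthogonal to $V_J$.
A superscript $+$ denotes intersection with $\Phi^+$.
The \emph{components} of $J$ are those of its Coxeter graph, and $J$ is of \emph{finite type} if $W_J$ is finite.
Put $N(w)=\Phi^+\cap w\Phi^-$.

We use the following standard facts, which hold in any rank; see \cite[Chapters IV and V]{Bou} and \cite[Chapters 1, 5 and 6]{Hum}.
\begin{description}
\item[(F1)] The set $N(w)$ determines $w$, and its cardinality is the length of $w$. Moreover,
\begin{align*}
N(wv)&=N(w)\sqcup wN(v) &&\text{if } wN(v)\subseteq\Phi^+,\\
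N(w)&=N(wv)\sqcup\bigl(-wN(v)\bigr) &&\text{if } wN(v)\subseteq\Phi^-.
\end{align*}
\item[(F2)] The group $W_J$ acts faithfully on $V_J$, with root system $\Phi_J$, and permutes $\Phi^+\setminus\Phi_J$.
We have $s_\gamma\in W_J$ if and only if $\gamma\in\Phi_J$.
Each root of $\Phi_J$ is supported in one component of $J$.
Each coset $wW_J$ has exactly one element $d$ with $d\Pi_J\subseteq\Phi^+$.
\item[(F3)] The set $J$ is of finite type if and only if $\Phi_J$ is finite.
In that case $V_J$ is positive definite, and the longest element $w_0(J)$ satisfies $w_0(J)^2=1$ and $w_0(J)\Pi_J=-\Pi_J$.
\item[(F4)] In a group given by a Coxeter presentation with matrix $(m_{s,t})$, the generators are distinct involutions and $st$ has order $m_{s,t}$, also when $m_{s,t}=\infty$.
\item[(F5)] In a finite real reflection group, the pointwise stabilizer of a set of vectors is generated by the reflections it contains, and only the identity preserves a positive system \cite[Theorems 1.12(d) and 1.8]{Hum}.
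\end{description}

For disjoint $J,T\subseteq S$, let $J_{\sim T}$ be the union of the components of $J\cup T$ that meet $T$, and put
\[
\Delta(J,T)=\Phi_{J\cup T}^+\setminus\Phi_J=\Phi_{J_{\sim T}}^+\setminus\Phi_J.
\]

\begin{lem}
\label{lem:finite}
If $\Delta(J,T)$ is finite, then $J_{\sim T}$ is of finite type.
\end{lem}
\begin{proof}
Put $L=J_{\sim T}$ and $\Delta=\Delta(J,T)$.
The group $W_{L\cap J}$ permutes $\Delta$, so it preserves $U=\operatorname{span}\Delta$.
We have $\Pi_T\subseteq U$.
If $\alpha_s\in U$ and $t\in L\cap J$ is adjacent to $s$, then $t\alpha_s-\alpha_s$ is a nonzero multiple of $\alpha_t$, so $\alpha_t\in U$.
Hence $U=V_L$.
Thus $W_{L\cap J}$ acts faithfully on the finite set $\Delta$ and is finite.
So $\Phi_L^+=\Delta\cup\Phi_{L\cap J}^+$ is finite.
\end{proof}

\begin{lem}
\label{lem:stab}
Let $L$ be of finite type, let $v\in W_L$ fix $\Psi\subseteq V$ pointwise, and let $\Phi'$ be the set of roots in $\Phi_L$ orthogonal to $\Psi$.
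Then $v$ is a product of reflections along roots in $\Phi'$.
If $v\ne1$, then $N(v)$ meets $\Phi'$.
\end{lem}
\begin{proof}
We have $V=V_L\oplus V_L^\perp$, so $v$ fixes the projection of $\Psi$ to $V_L$.
Apply the first part of (F5) to $W_L$, and the second part to the reflection group of $\Phi'$.
\end{proof}

\section{The graph $\mathcal C$}
\label{sec:graph}

\subsection{Definitions}

Fix $I\subseteq S$, and let $x_I\colon I\to S$ be the inclusion.
For injective maps $x,y\colon I\to S$, put $[x]=x(I)$ and
\[
C_{x,y}=\{w\in W\mid w\alpha_{y(i)}=\alpha_{x(i)}\text{ for all } i\in I\}.
\]
An element $w\in C_{x,y}$ determines $y$ from $x$, and maps $\Phi^{\perp[y]}$ onto $\Phi^{\perp[x]}$.
The groups to be studied are
\[
C_I=C_{x_I,x_I},\qquad
W^{\perp I}=\langle s_\gamma\mid\gamma\in\Phi^{\perp I}\rangle,\qquad
Y_I=\{w\in C_I\mid N(w)\cap\Phi^{\perp I}=\emptyset\}.
\]
Thus $Y_I$ is the stabilizer of $(\Phi^{\perp I})^+$ in $C_I$.
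The \emph{canonical generators} of $W^{\perp I}$ are the reflections $s_\gamma$ with $N(s_\gamma)\cap\Phi^{\perp I}=\{\gamma\}$.
This is the generating set of \cite{Deo2,Dye}; we use only its definition.

The vertices of $\mathcal C$ are the maps $x$ with $C_{x_I,x}\neq\emptyset$.
The edges starting at $x$ are the pairs $e=(x,s)$ such that $s\in S\setminus[x]$ and $L=[x]_{\sim s}$ is of finite type.
The \emph{value} of $e$ is
\[
\nu(e)=w_0(L\setminus\{s\})\,w_0(L).
\]
By (F2) and (F3),
\[
N(\nu(e))=\Delta([x],s)
\quad\text{and}\quad
\nu(e)^{-1}\Pi_{[x]}=\Pi_{[x]\cup\{s\}}\setminus\{\alpha_t\},
\quad\text{where } t=w_0(L)sw_0(L).
\]
So $\nu(e)\in C_{x,y}$ for a unique vertex $y$, and we let $e$ end at $y$.
Since $[y]_{\sim t}=L$, the pair $\bar e=(y,t)$ is an edge with value $\nu(e)^{-1}$, which we take as the reverse of $e$.
If $y=x$, then $t=s$ and $\bar e=e$.
A path $q=e_1\cdots e_n$ from $x$ to $y$ has the value $\nu(q)=\nu(e_1)\cdots\nu(e_n)\in C_{x,y}$.

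\subsection{Descents and loops}

\begin{lem}
\label{lem:sign}
Let $w\in C_{x_I,x}$, $T\subseteq S\setminus[x]$ and $\varepsilon\in\{+,-\}$.
If $w\Pi_T\subseteq\Phi^\varepsilon$, then $w\Delta([x],T)\subseteq\Phi^\varepsilon$.
If moreover $\varepsilon=-$, then $[x]_{\sim T}$ is of finite type.
\end{lem}
\begin{proof}
Let $\gamma\in\Delta([x],T)$.
As $wV_{[x]}=V_I$, the root $w\gamma$ is nonzero modulo $V_I$, and modulo $V_I$ it is a nonnegative combination of $w\Pi_T$.
So it has a coefficient of sign $\varepsilon$.
If $\varepsilon=-$, then $\Delta([x],T)$ lies in the finite set $N(w^{-1})$, and Lemma \ref{lem:finite} applies.
\end{proof}

Let $w\in C_{x_I,x}$.
If $s\in S$ and $w\alpha_s\in\Phi^-$, then $s\notin[x]$, and $e=(x,s)$ is an edge by Lemma \ref{lem:sign}.
We call it a \emph{descent} of $w$.
By Lemma \ref{lem:sign} and (F1), a descent satisfies
\begin{equation}
\label{eq:descent}
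N(w)=N(w\nu(e))\sqcup\bigl(-wN(\nu(e))\bigr),
\end{equation}
so $w\nu(e)$ is shorter than $w$.
For any other edge $e$ starting at $x$, the same results show that $w\nu(e)$ is longer than $w$; hence $\bar e$ is a descent of $w\nu(e)$.

Every such $w\neq1$ has a descent.
Taking descents repeatedly, we obtain a path $e_1\cdots e_n$ from $x$ to $x_I$ with value $w^{-1}$, in which each $e_i$ is a descent of $w\nu(e_1\cdots e_{i-1})$.
We call it a \emph{reduction} of $w$.
In particular, $\mathcal C$ is connected, and every element of $C_I$ is the value of a closed path at $x_I$.

\begin{lem}
\label{lem:loop}
Let $e=(x,s)$ be an edge.
If $e$ is not a loop, then $N(\nu(e))\cap\Phi^{\perp[x]}$ is empty.
If $e$ is a loop, then this set consists of one root $\gamma$, and $\nu(e)=s_\gamma$.
\end{lem}
\begin{proof}
Suppose that $\gamma$ lies in the intersection, and put $K=[x]\cup\{s\}$.
Then $s_\gamma\in W_K$ fixes $V_{[x]}$ pointwise and acts as $-1$ on the line $V_K/V_{[x]}$.
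Hence $N(s_\gamma)=\Delta([x],s)=N(\nu(e))$, so $\nu(e)=s_\gamma$.
This shows that $\gamma$ is unique and that $e$ is a loop.
Conversely, if $e$ is a loop, then $\nu(e)\ne1$ fixes $\Pi_{[x]}$ pointwise, and Lemma \ref{lem:stab} provides such a $\gamma$.
\end{proof}

Consequently, a path $q$ from $x$ to $y$ that contains no loop satisfies
\begin{equation}
\label{eq:positive}
\nu(q)\,(\Phi^{\perp[y]})^+=(\Phi^{\perp[x]})^+.
\end{equation}

\subsection{Tours and the complex $\mathcal Y$}

For $K\subseteq S$, let $\mathcal C(K)$ be the subgraph with the vertices $y$ such that $[y]\subseteq K$, and the edges $(y,u)$ such that $[y]\cup\{u\}\subseteq K$.

Let $x$ be a vertex, and let $s,t\in S\setminus[x]$ be distinct elements such that $L=[x]_{\sim\{s,t\}}$ is of finite type.
Put $K=[x]\cup\{s,t\}$, and let $\mathcal G$ be the connected component of $x$ in $\mathcal C(K)$.
Suppose that $y$ is a vertex of $\mathcal G$ for which $K\setminus[y]$ consists of two elements of $L$, as is true of $x$.
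For either of them, say $u$, we have $[y]_{\sim u}\subseteq L$, since $L$ is a union of components of $K$.
So $(y,u)$ is an edge, its value lies in $W_L$, and its end has the same property as $y$.
By induction, exactly two edges of $\mathcal G$ start at each vertex, and all values lie in $W_L$.
As $W_L$ is finite, so is $\mathcal G$.
Therefore $\mathcal G$ has one of two shapes.
\begin{enumerate}
\item It is a cycle without loops, which we call a \emph{circuit}.
Going once round it gives a \emph{circular tour}.
The value of this tour is $1$, by \eqref{eq:positive} and Lemma \ref{lem:stab}.
\item It is a simple path $q$, possibly of length zero, with a loop $l$ at its start and a loop $l'$ at its end.
We call it a \emph{shuttle}, and call $lql'\bar q$ a \emph{shuttling tour}; either loop may be taken as $l$.
The \emph{order} of the tour is the order of its value in the finite group $W_L$.
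\end{enumerate}

The complex $\mathcal Y$ is obtained from $\mathcal C$ by deleting all loops and attaching a $2$-cell along each circuit.
Put $\pi=\pi_1(\mathcal Y;x_I)$.
Since circular tours have value $1$, it follows from \eqref{eq:positive} that $\nu$ induces a homomorphism $\nu\colon\pi\to Y_I$.

Fix a maximal tree in the $1$-skeleton of $\mathcal Y$, and let $p_x$ be its simple path from $x_I$ to $x$.
For a path $q$ in $\mathcal C$ from $x$ to $y$, put $q^\circ=p_xq\bar p_y$.
If $q$ contains no loop, we also write $q^\circ$ for the class of this closed path in $\pi$.

\section{The decomposition of $C_I$}
\label{sec:C}

\subsection{An abstract model}

Let $\mathcal R$ be the set of pairs $(a,l)$, where $a\in\pi$ and $l$ is a loop of $\mathcal C$, and put
\[
r(a,l)=\nu(a)\,\nu(l^\circ)\,\nu(a)^{-1}\in C_I.
\]
This is a reflection, by Lemma \ref{lem:loop}.
For each $a\in\pi$ and each shuttling tour $lql'\bar q$ of order $k$, write
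\[
(a,l)\overset{k}{\sim}(aq^\circ,l').
\]
This relation is symmetric.
The product $r(a,l)\,r(aq^\circ,l')$ is conjugate to the value of the tour, so it has order $k$.
Let $\sim$ be the equivalence relation generated by $\overset{1}{\sim}$.
Define
\begin{equation}
\label{eq:H}
H=\bigl\langle\,\mathcal R\bigm| \xi^2=1\text{ for all }\xi\in\mathcal R,\quad
(\xi\eta)^k=1\text{ whenever }\xi\overset{k}{\sim}\eta\,\bigr\rangle.
\end{equation}
The group $\pi$ acts on $H$ by $b\cdot(a,l)=(ba,l)$.
Put $G=H\rtimes\pi$.
The maps $r$ and $\nu$ combine to a homomorphism $\theta\colon G\to C_I$.

We give each edge of $\mathcal C$ a \emph{label} in $G$ by
\[
\lambda(l)=(1,l)\in H\quad\text{if $l$ is a loop},\qquad
\lambda(e)=e^\circ\in\pi\quad\text{if $e$ is not a loop},
\]
and extend $\lambda$ multiplicatively to paths.
Every path $q$ satisfies $\lambda(\bar q)=\lambda(q)^{-1}$ and $\theta(\lambda(q))=\nu(q^\circ)$.
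If $q$ contains no loop, then $\lambda(q)=q^\circ$.

\begin{lem}
\label{lem:local}
If a closed path $c$ in a circuit or a shuttle has value $1$, then it has label $1$.
\end{lem}
\begin{proof}
A closed path in a circuit is null-homotopic in $\mathcal Y$, which settles that case.
Consider a shuttle with tour $lql'\bar q$ of order $k$.
After conjugating $c$ by a path, we may assume that it starts at the vertex of $l$.
Up to backtracking, $c$ is then a product of copies of $l$ and $ql'\bar q$.
So $\lambda(c)$ lies in the subgroup $D$ generated by $(1,l)$ and $(q^\circ,l')$.
By \eqref{eq:H} we have $|D|\le2k$.
On the other hand, $\theta(D)$ is generated by two reflections whose product has order $k$, so $|\theta(D)|=2k$.
Hence $\theta$ is injective on $D$.
As $\theta(\lambda(c))=\nu(c^\circ)=1$, we get $\lambda(c)=1$.
\end{proof}

\begin{prop}
\label{prop:iso}
The homomorphism $\theta\colon G\to C_I$ is an isomorphism.
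\end{prop}
\begin{proof}
We claim that, for every vertex $x$ and every $w\in C_{x_I,x}$, all reductions of $w$ have the same label $f(w)$.
We use induction on the length of $w$, the case $w=1$ being clear.
Take two reductions of $w$, beginning with $e=(x,s)$ and $e'=(x,t)$.
By induction their labels are $\lambda(e)f(w\nu(e))$ and $\lambda(e')f(w\nu(e'))$, so we may assume $s\ne t$.
Put $K=[x]\cup\{s,t\}$.
By Lemma \ref{lem:sign}, the set $[x]_{\sim\{s,t\}}$ is of finite type, so the component of $x$ in $\mathcal C(K)$ is a circuit or a shuttle.

Beginning with $e$, take successive descents lying in $\mathcal C(K)$ for as long as possible.
This gives a path $q$ such that $d=w\nu(q)$ lies in $wW_K$ and satisfies $d\Pi_K\subseteq\Phi^+$.
Beginning with $e'$ gives a path $q'$ in the same way, and $w\nu(q')=d$ by the uniqueness in (F2).
So $q$ and $q'$ have the same endpoints and the same value, and Lemma \ref{lem:local} gives $\lambda(q)=\lambda(q')$.
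By induction,
\[
\lambda(e)f(w\nu(e))=\lambda(q)f(d)=\lambda(q')f(d)=\lambda(e')f(w\nu(e')),
\]
which proves the claim.

The identity $f(w)=\lambda(e)f(w\nu(e))$ now holds for every descent $e$ of $w$.
It also holds for every other edge $e$ starting at $x$, because then $\bar e$ is a descent of $w\nu(e)$.
Apply it along a closed path $c$ at $x_I$, starting from $w=1$.
If $\nu(c)=1$, we obtain $f(1)=\lambda(c)f(1)$, that is, $\lambda(c)=1$.

The labels of the closed paths at $x_I$ form a subgroup of $G$.
It contains $\pi$ and every $(1,l)=\lambda(l^\circ)$, so it is all of $G$.
Since $\theta(\lambda(c))=\nu(c)$ for these paths, $\theta$ is injective.
It is surjective because every element of $C_I$ is the value of such a path.
\end{proof}

\subsection{The factors $W^{\perp I}$ and $Y_I$}

\begin{thm}[{cf.\ \cite[Theorems 4.6, 4.10, 4.13 and 4.14]{Nui}}]
\label{thm:C}
\leavevmode
\begin{enumerate}
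\item We have $C_I=W^{\perp I}\rtimes Y_I$, and $\nu\colon\pi_1(\mathcal Y;x_I)\to Y_I$ is an isomorphism.
\item The elements $r(\xi)$, $\xi\in\mathcal R$, are exactly the canonical generators of $W^{\perp I}$.
With respect to them, $W^{\perp I}$ has the presentation \eqref{eq:H}.
The group $Y_I$ acts by $\nu(b)\,r(a,l)\,\nu(b)^{-1}=r(ba,l)$.
\item The canonical generators form a Coxeter generating set of $W^{\perp I}$.
We have $r(\xi)=r(\eta)$ if and only if $\xi\sim\eta$.
For $2\le k<\infty$, the product $r(\xi)r(\eta)$ has order $k$ if and only if $\xi\sim\xi'\overset{k}{\sim}\eta'\sim\eta$ for some $\xi',\eta'\in\mathcal R$.
\end{enumerate}
\end{thm}
\begin{proof}
By Proposition \ref{prop:iso}, claims 1 and 2 follow once we identify $\theta(\pi)$, $\theta(H)$ and the elements $r(\xi)$.
We know that $\theta(\pi)\subseteq Y_I$.
Each $r(a,l)$ is the conjugate of $\nu(l)$ by the value of a path without loops.
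So it is a canonical generator, by Lemma \ref{lem:loop} and \eqref{eq:positive}.
In particular, $\theta(H)\subseteq W^{\perp I}$.

For the converses, let $e_1\cdots e_n$ be a reduction of $w\in C_I$, and put $w_i=w\nu(e_1\cdots e_i)$.
By \eqref{eq:descent}, $N(w)$ is the disjoint union of the sets $-w_{i-1}N(\nu(e_i))$.
Hence, by Lemma \ref{lem:loop}, the roots $\gamma\in N(w)\cap\Phi^{\perp I}$ correspond bijectively to the indices $i$ for which $e_i$ is a loop.
For such a pair $\gamma,i$, the path $q=\bar e_n\cdots\bar e_{i+1}$ starts at $x_I$ and has value $w_i=w_{i-1}\nu(e_i)$, so
\begin{equation}
\label{eq:refl}
s_\gamma=w_{i-1}\nu(e_i)w_{i-1}^{-1}=\nu(qe_i\bar q)
=\theta\bigl(\lambda(q)\,(1,e_i)\,\lambda(q)^{-1}\bigr).
\end{equation}
If $w\in Y_I$, then the reduction contains no loop, so $w\in\theta(\pi)$.
If $w=s_\gamma$ with $\gamma\in(\Phi^{\perp I})^+$, then \eqref{eq:refl} gives $s_\gamma\in\theta(H)$, as $H$ is normal in $G$.
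If in addition $s_\gamma$ is a canonical generator, then $e_i$ is the only loop in the reduction, and \eqref{eq:refl} reads $s_\gamma=r(q^\circ,e_i)$.
This proves claims 1 and 2.

In \eqref{eq:H}, the relations with $k=1$ merely identify equivalent generators.
If $\xi\overset{k}{\sim}\eta$ with $k\ge2$, then $k$ is the order of $r(\xi)r(\eta)$.
So the classes of $\xi$ and $\eta$ are distinct, and they determine $k$.
Thus \eqref{eq:H} is a Coxeter presentation on the set $\mathcal R/{\sim}$, and claim 3 follows from (F4).
\end{proof}

\begin{rem}
Three further statements of \cite{Nui} follow at once.
\begin{enumerate}
\item Conjugation by $\nu(p_x)$ transports the theorem to any vertex $x$, by \eqref{eq:positive}.
\item In a Coxeter system, any word can be turned into any reduced word for the same element by braid moves and deletions of squares \cite[Theorem 3.3.1]{BB}.
By claim 3, the same is true of words in $\mathcal R$, with the braid moves given by the relations $\overset{k}{\sim}$, $k\geq1$.
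\item The group $Y_I$ is torsion-free.
Indeed, an element of $Y_I$ of finite order is conjugate into a finite $W_L$ \cite[Theorem 4.5.3]{BB}.
By Lemma \ref{lem:stab} it lies in $W^{\perp I}$, so it is trivial.
\end{enumerate}
\end{rem}

\section{The full centralizer}
\label{sec:Z}

\subsection{Centralizers}

An element $w$ centralizes $W_I$ if and only if $w\alpha_i=\pm\alpha_i$ for all $i\in I$.
For such $w$, put
\[
\mathsf A(w)=\{i\in I\mid w\alpha_i=-\alpha_i\}.
\]
This is a union of components of $I$, since $w$ preserves the form.
It is of finite type, since $\Phi^+_{\mathsf A(w)}\subseteq N(w)$.
The finite type unions of components of $I$ form a group $\mathcal F$ under symmetric difference, written $AA'$.
Both $\mathsf A\colon Z_W(W_I)\to\mathcal F$ and $w_0\colon\mathcal F\to W_I$ are homomorphisms.

For $A\in\mathcal F$, let $\sigma_A$ be the permutation of $I$ induced by conjugation by $w_0(A)$, and put $x^A=x\circ\sigma_A$.
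A component $A$ of $I$ is of \emph{$(-1)$-type} if $A\in\mathcal F$ and $\sigma_A=1$.
Define
\begin{align*}
\widetilde{\mathcal A}&=\{A\in\mathcal F\mid x_I^A\text{ is a vertex of }\mathcal C\},\\
\mathcal A&=\{A\in\widetilde{\mathcal A}\mid A\text{ has no component of $(-1)$-type}\},\\
\widetilde B_I&=\{w\in Z_W(W_I)\mid w(\Phi^{\perp I})^+=(\Phi^{\perp I})^+\},\\
B_I&=\{w\in\widetilde B_I\mid\mathsf A(w)\in\mathcal A\}.
\end{align*}
We have $[x^A]=[x]$ and $C_{x^A,y^A}=C_{x,y}$.
So each $A\in\widetilde{\mathcal A}$ defines an automorphism $\tau_A\colon(x,s)\mapsto(x^A,s)$ of $\mathcal C$, which preserves values, circuits and shuttles.
For $A\in\widetilde{\mathcal A}$, write $p_A=p_{x_I^A}$ and $g_A=\nu(p_A)w_0(A)$.

\begin{thm}[{cf.\ \cite[Theorems 5.1, 5.2 and Proposition 5.6]{Nui}}]
\label{thm:Z}
\leavevmode
\begin{enumerate}
\item The map $\mathsf A$ induces isomorphisms $Z_W(W_I)/C_I\cong\widetilde B_I/Y_I\cong\widetilde{\mathcal A}$ and $B_I/Y_I\cong\mathcal A$.
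For $A\in\widetilde{\mathcal A}$, we have $g_A\in\widetilde B_I$ and $\mathsf A(g_A)=A$.
\item We have $\widetilde B_I=Z(W_I)\times B_I$ and
\[
Z_W(W_I)=Z(W_I)\times(W^{\perp I}\rtimes B_I).
\]
\item Let $A,A'\in\widetilde{\mathcal A}$, let $c$ be a closed path at $x_I$, let $l$ be a loop at a vertex $x$, and let $a$ be a closed path at $x_I$ without loops. Then
\begin{align}
g_A\,\nu(c)\,g_A^{-1}&=\nu\bigl(\tau_A(c)^\circ\bigr),\label{eq:conj}\\
g_A\,g_{A'}&=\nu\bigl(\tau_A(p_{A'})^\circ\bigr)\,g_{AA'},\label{eq:mult}\\
g_A\,r(a,l)\,g_A^{-1}&=r\bigl(\tau_A(ap_x)^\circ,\tau_A(l)\bigr).\label{eq:act}
\end{align}
In particular, $B_I$ acts on $W^{\perp I}$ by automorphisms of the Coxeter system.
\end{enumerate}
\end{thm}
\begin{proof}
For $A\in\mathcal F$, the element $w_0(A)$ sends $\alpha_i$ to $-\alpha_{\sigma_A(i)}$ if $i\in A$, and fixes it for the other $i\in I$.
Hence $\mathsf A^{-1}(A)=C_{x_I,x_I^A}\,w_0(A)$.
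So $\mathsf A$ has kernel $C_I$ and image $\widetilde{\mathcal A}$, and $\mathsf A(g_A)=A$.
Since $W_I$ fixes $\Phi^{\perp I}$ pointwise, \eqref{eq:positive} gives $g_A\in\widetilde B_I$.
As $\widetilde B_I\cap C_I=Y_I$, claim 1 follows.

By claim 1 and Theorem \ref{thm:C}, we have $Z_W(W_I)=C_I\widetilde B_I=W^{\perp I}\widetilde B_I$ and $W^{\perp I}\cap\widetilde B_I=W^{\perp I}\cap Y_I=1$.
The centralizer preserves $\Phi^{\perp I}$, so $Z_W(W_I)=W^{\perp I}\rtimes\widetilde B_I$.
Put $\mathcal A'=\{A\in\mathcal F\mid\sigma_A=1\}$.
Sorting components by type gives $\widetilde{\mathcal A}=\mathcal A'\times\mathcal A$.
If $z\in Z(W_I)$ and $A=\mathsf A(z)$, then $zw_0(A)\in W_I$ permutes $\Pi_I$, so $z=w_0(A)$ and $A\in\mathcal A'$.
Conversely, $w_0(A)\in Z(W_I)$ for $A\in\mathcal A'$.
Thus $\mathsf A$ maps $Z(W_I)$ isomorphically onto $\mathcal A'$.
Since $Z(W_I)$ lies in $\widetilde B_I$ and is central in $Z_W(W_I)$, claim 2 follows.

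Conjugation by $\nu(c)$ or by $\nu(p_{A'})$ permutes $A$, so both elements commute with $w_0(A)$.
As $\tau_A$ preserves values, we get
\[
g_A\nu(c)g_A^{-1}=\nu\bigl(p_A\tau_A(c)\bar p_A\bigr)
\quad\text{and}\quad
g_Ag_{A'}=\nu\bigl(p_A\tau_A(p_{A'})\bigr)w_0(AA').
\]
The first equality is \eqref{eq:conj}.
The second is \eqref{eq:mult}, because $\tau_A(p_{A'})$ runs from $x_I^A$ to $x_I^{AA'}$.
Finally, \eqref{eq:act} is \eqref{eq:conj} for $c=ap_xl\bar p_x\bar a$.
\end{proof}

Formula \eqref{eq:mult} expresses the squares and commutators of the $g_A$ as elements of $Y_I$.
Let $A$ run over an ordered basis of $\mathcal A$.
These expressions and \eqref{eq:conj} bring any word in $Y_I$ and the $g_A$ to the form $yg_{A_1}\cdots g_{A_m}$, with $y\in Y_I$ and $A_1<\dots<A_m$, and this form is unique by claim 1.
Together with the relations of $\pi_1(\mathcal Y;x_I)$, they therefore present $B_I$, as in \cite[Theorem 5.5]{Nui}.
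If the $\tau_A$ preserve the maximal tree, then \eqref{eq:mult} shows that $A\mapsto g_A$ splits the extension.

\subsection{Normalizers}

Put $N_I=\{w\in W\mid w\Pi_I=\Pi_I\}$, and let $\widetilde Y_I$ be the stabilizer of $(\Phi^{\perp I})^+$ in $N_I$.
Let $\mathcal A_{\mathrm N}$ be the set of permutations $\rho$ of $I$ such that $x_I\circ\rho^{-1}$ is a vertex of $\mathcal C$.
For such $\rho$, let $p_\rho$ be the tree path from $x_I$ to that vertex, put $h_\rho=\nu(p_\rho)$, and let $\tau_\rho$ be the automorphism $(x,s)\mapsto(x\circ\rho^{-1},s)$ of $\mathcal C$.

\begin{thm}[{cf.\ \cite[Theorem 5.7]{Nui}}]
We have $N_W(W_I)=(W_I\times W^{\perp I})\rtimes\widetilde Y_I$ and $\widetilde Y_I/Y_I\cong\mathcal A_{\mathrm N}$, with coset representatives $h_\rho$.
Formulas \eqref{eq:conj}--\eqref{eq:act} hold with $h_\rho,\tau_\rho,p_\rho$ in place of $g_A,\tau_A,p_A$.
\end{thm}
\begin{proof}
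If $w$ normalizes $W_I$, then $w\Phi_I=\Phi_I$.
The unique $d\in wW_I$ with $d\Pi_I\subseteq\Phi^+$ thus preserves $\Phi_I^+$, and hence $\Pi_I$.
So $N_W(W_I)=W_I\rtimes N_I$.
The elements of $N_I$ inducing the permutation $\rho$ of $I$ form the set $C_{x_I,\,x_I\circ\rho^{-1}}$.
Hence $N_I/C_I\cong\mathcal A_{\mathrm N}$, and the representatives $h_\rho$ lie in $\widetilde Y_I$ by \eqref{eq:positive}.
Theorem \ref{thm:C} now gives $N_I=W^{\perp I}\rtimes\widetilde Y_I$.
The formulas hold because $\tau_\rho$ preserves values, and $\tau_\rho(p_{\rho'})$ runs from $x_I\circ\rho^{-1}$ to $x_I\circ(\rho\rho')^{-1}$.
\end{proof}

\section{Examples}
\label{sec:ex}

\begin{exmp}
Let $W$ be of type $\widetilde A_3$, with generators $s_i$ ($i\in\mathbb Z/4\mathbb Z$) in cyclic order, and let $I=\{s_1\}$.
The graph $\mathcal C$ is the square on the $s_i$, with a loop $(s_i,s_{i+2})$ at each vertex.
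There is no circuit, so $Y_I\cong\mathbb Z$.
Each set $\{s_i,s_{i+1},s_{i+2}\}$ gives a shuttle whose tour has order $1$.
Identify $\mathcal R$ with the vertex set $\mathbb Z$ of the universal cover of the square.
The relations then say that $j\overset{1}{\sim}j+2$, and a generator of $Y_I$ acts by $j\mapsto j+4$.
So $W^{\perp I}$ is the infinite dihedral group $D_\infty$, and $Y_I$ centralizes it.
As $\mathcal A$ is trivial, $Z_W(s_1)\cong\langle s_1\rangle\times D_\infty\times\mathbb Z$.
\end{exmp}

\begin{exmp}
Let $W$ be of type $D_4$, with central node $s$ and end nodes $t_1,t_2,t_3$, and let $I=\{t_1,s\}$.
Writing vertices as ordered pairs, we find that $\mathcal C$ is the hexagon
\[
(t_1,s),\ (s,t_2),\ (t_3,s),\ (s,t_1),\ (t_2,s),\ (s,t_3).
\]
It is a circuit and there is no loop, so $Y_I$ and $W^{\perp I}$ are trivial.
Since $(s,t_1)$ is a vertex, $\mathcal A=\{\emptyset,I\}$.
Hence $Z_W(W_I)=B_I$ has order two.
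\end{exmp}

\end{document}
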